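\documentclass{amsart}
\usepackage{mathptmx, amssymb, enumerate, colonequals}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\to{\longrightarrow}
\def\mapsto{\longmapsto}

\def\Ann{\operatorname{Ann}}
\def\coker{\operatorname{coker}}
\def\End{\operatorname{End}}
\def\GL{\operatorname{GL}}
\def\Hom{\operatorname{Hom}}
\def\ord{\operatorname{ord}}
\def\SL{\operatorname{SL}}
\def\Spec{\operatorname{Spec}}
\def\St{\operatorname{St}}
\def\Tr{\operatorname{Tr}}

\def\calK{\mathcal{K}}
\def\calP{\mathcal{P}}
\def\frakq{\mathfrak{q}}

\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
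\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}

\begin{document}
\title[Hankel determinantal rings in odd characteristic]{Hankel determinantal rings need not be pure subrings of regular rings in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over every field of odd characteristic, there are Hankel determinantal rings that are not pure subrings of any regular ring. This settles a question of Conca, Mostafazadehfard, Singh, and Varbaro in these characteristics. Over a perfect field, the same rings do not have finite $F$-representation type, and their rings of differential operators are not simple. In contrast, over an algebraically closed field of any characteristic, every Hankel determinantal ring is the ring of invariants of a connected solvable group acting linearly on a polynomial ring.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
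\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\FF$ be a field and let $2\le t\le n$. The \emph{$t\times n$ Hankel determinantal ring} over $\FF$ is
\[
R\colonequals\FF[x_0,\dots,x_{n+t-2}]/I_t(H),
\quad\text{ where }\quad
H\colonequals\begin{pmatrix}
x_0 & x_1 & \cdots & x_{n-1}\\
x_1 & x_2 & \cdots & x_{n}\\
\vdots & \vdots & & \vdots\\
x_{t-1} & x_t & \cdots & x_{n+t-2}
\end{pmatrix},
\]
and $I_t(H)$ is generated by the maximal minors. Conca, Mostafazadehfard, Singh, and Varbaro \cite{CMSV} showed that $R$ has rational singularities in characteristic zero and is $F$-pure in positive characteristic. They left open whether these properties have the explanation that is familiar from classical invariant theory. Is $R$ the ring of invariants of a group acting on a polynomial ring? Is it a pure subring of a polynomial ring \cite[Question~2.4]{CMSV}? In positive characteristic, purity would force $R$ to be $F$-regular; for $F$-regularity, see the recent paper of J.~Singh and Zade \cite{Singh-Zade}.

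We prove that the second question has a negative answer over every field of odd characteristic~$p$, and that this remains so if arbitrary regular rings are allowed, Theorem~\ref{theorem:main}. For instance, when $p\ge5$, the four-dimensional ring defined by a $3\times(p^3-2)$ Hankel matrix is not a pure subring of a regular ring. Over a perfect field, the rings in the theorem also fail to have finite $F$-representation type, and their rings of differential operators are not simple. The first question has an affirmative answer over algebraically closed fields, with a group that is connected and solvable, Theorem~\ref{theorem:invariants}.

Earlier results on determinantal rings concern particular embeddings: the natural embedding of $R$ is not pure when $t\ge3$ \cite[Proposition~2.2]{CMSV}, and Hochster, Jeffries, Pandey, and Singh \cite{HJPS} determined when the natural embeddings of classical invariant rings are pure. In characteristic zero, one can exclude all embeddings at once by showing that a ring is not a simple module over its differential operators, as Mallory \cite{Mallory} did for cones over cubic surfaces. This obstruction is not available for strongly $F$-regular rings, which are always simple over their differential operators. We use associated primes of Frobenius powers instead. This idea goes back to Katzman \cite{Katzman}, and to Singh and Swanson \cite{Singh-Swanson}, who constructed an $F$-regular hypersurface that is not a pure subring of a polynomial ring; the connection with finite $F$-representation type is due to Takagi and Takahashi \cite{Takagi-Takahashi}. By comparison, the Pl\"ucker ring of the Grassmannian of $2$-planes in $\FF^n$ has finite $F$-representation type when $p\ge\max\{n-2,3\}$, by \cite{RSV}.

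For $t=3$, the group $\GL_2$ acts on $\Spec R$ with a dense orbit. We use the Steinberg representation to cut out a part of $F^e_*R$ that is described by an interpolation problem for polynomials in one variable. This problem is solved one base $p$ digit at a time, and each digit transforms the cross-ratio of four points on a line by an explicit rational function. The backward orbit of a degenerate cross-ratio then gives infinitely many associated primes. The Steinberg representation is used in the study of invariant rings in \cite{Hashimoto, RSV}, recursion on digits is the method of Han and Monsky \cite{Han-Monsky}, and iteration of a rational function governs the Hilbert-Kunz functions in Monsky's paper~\cite{Monsky}.

We do not obtain a classification: our argument needs a congruence condition on $n-t$, and it does not cover characteristic two.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
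\section{Generalities}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The ring $R$ is a normal domain of dimension $2t-2$, and $I_{t-1}(H)$ defines a subset of codimension two in $\Spec R$; see \cite[Section~1]{CMSV}.

Suppose $\FF$ is algebraically closed, and write $P_j$ for the space of binary forms of degree~$j$. Taking the $x_i$ to be the values on monomials, a point of the ambient affine space is a linear functional $\phi$ on $P_{n+t-2}$, and $H$ is the matrix of the resulting pairing $P_{t-1}\times P_{n-1}\to\FF$. Let $\Ann\phi$ be the ideal generated by the forms $f$ such that $\phi$ vanishes on all multiples of $f$ in $P_{n+t-2}$. By Sylvester's theorem, \cite[Theorem~1.44]{Iarrobino-Kanev}, if $\phi\neq0$ then $\Ann\phi$ is generated by two coprime forms whose degrees add up to $n+t$. Every proper ideal of this kind arises from a functional $\phi$ that is unique up to a scalar. In particular, $H$ has rank exactly $t-1$ at $\phi$ if and only if the two degrees are $t-1$ and $n+1$.

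The following is well known; compare \cite[Section~3]{Brogan}.

\begin{lemma}
\label{lemma:localize}
Let $t\ge3$, and let $R'$ be the $(t-1)\times(n-1)$ Hankel determinantal ring over the same field. Then $R_{x_0}\cong R'[y_0^{\pm1},y_1]$.
\end{lemma}

\begin{proof}
Set $x(T)\colonequals\sum x_iT^i$ and $y(T)=\sum y_iT^i\colonequals1/x(T)$. Then $y_0,\dots,y_{n+t-2}$ are coordinates on the open set $x_0\neq0$, and
\[
y(S)\,y(T)\sum_{i,j\ge0}x_{i+j}S^iT^j\ =\ \frac{Sy(T)-Ty(S)}{S-T}\ =\ y_0-\sum_{i,j\ge1}y_{i+j}S^iT^j.
\]
Hence invertible row and column operations transform $H$ into the block diagonal matrix with blocks $y_0$ and $-(y_{i+j})_{i,j\ge1}$.
\end{proof}

\begin{notation}
In characteristic $p$ we write $q=p^e$. We use $F^e_*$ and $F^{e*}$ for restriction and extension of scalars along the $e$-th iterate of the Frobenius endomorphism. If $\Theta$ is a matrix, then $\Theta^{[q]}$ is obtained by raising each entry to the power $q$, so that $F^{e*}\coker\Theta=\coker\Theta^{[q]}$.
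\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rings of invariants}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Set $V\colonequals P_{t-1}\oplus P_{n+1}\oplus\FF$, and let $G$ be the group of linear transformations
\[
(f,g,z)\ \mapsto\ (\lambda f,\ \mu g+hf,\ \lambda^{-n}\mu^{2-t}z),
\quad\text{ where }\ \lambda,\mu\in\FF^\times\ \text{ and }\ h\in P_{n-t+2}.
\]
This group is connected and solvable.

\begin{theorem}
\label{theorem:invariants}
Let $\FF$ be an algebraically closed field. Then the $t\times n$ Hankel determinantal ring over $\FF$ is isomorphic to $\FF[V]^G$.
\end{theorem}

\begin{proof}
Given $(f,g,z)\in V$ and $w\in P_{n+t-2}$, form the square matrix whose columns are the coefficient vectors of $w$, of the $n$ products of $f$ with monomials of degree $n-1$, and of the $t-2$ products of $g$ with monomials of degree $t-3$. Let $\pi(f,g,z)$ be the functional that sends $w$ to $z$ times the determinant of this matrix. The morphism $\pi$ is $G$-invariant. Since $\pi(f,g,z)$ vanishes on $fP_{n-1}$, and is zero when $f=0$, it is a point of $\Spec R$.

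Let $V^\circ$ be the open set on which $z\neq0$ and $f,g$ are coprime, and let $U\subset\Spec R$ be the open set on which $H$ has rank $t-1$. On $V^\circ$ the products above are linearly independent, so $\pi(f,g,z)$ is nonzero with annihilator $(f,g)$. By Sylvester's theorem, $\pi$ maps $V^\circ$ onto $U$, and the fibers of this map are $G$-orbits. Moreover, the components of $\Ann\phi$ of degrees $t-1$ and $n+1$ have constant dimension as $\phi$ varies in $U$, so they form vector bundles. Choosing local generators $f,g$ of the ideal, and then solving for $z$, we see that $V^\circ\to U$ has sections locally in the Zariski topology.

It follows that each element of $\FF[V]^G$ is the pullback of a regular function on $U$. Since $R$ is normal, and the complement of $U$ has codimension two, this function belongs to $R$. As $\pi$ is dominant, $\pi^*\colon R\to\FF[V]^G$ is an isomorphism.
\end{proof}

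%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pure subrings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A homomorphism $R\to S$ is \emph{pure} if it stays injective after tensoring with an arbitrary $R$-module. Following Smith and Van den Bergh \cite{SV}, an $F$-finite ring $R$ has \emph{finite $F$-representation type} if there is a finite list of finitely generated modules such that each $F^e_*R$ is a direct sum of modules from the list. Regular rings are assumed to be Noetherian. Our main result is:

\begin{theorem}
\label{theorem:main}
Let $R$ be the $t\times n$ Hankel determinantal ring over a field $\FF$ of odd characteristic $p$, where $t\ge3$. Set $d\colonequals n-t+4$, and suppose that
\begin{equation}
\label{equation:d}
d\ \text{ is an odd multiple of }\ p^3-1,
\quad\text{ and }\quad p\nmid d(d-2).
\end{equation}
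\begin{enumerate}[\ \rm(1)]
\item The ring $R$ is not a pure subring of any regular ring.
\item If $\FF$ is perfect, then $R$ does not have finite $F$-representation type, and the ring of $\FF$-linear differential operators on $R$ is not simple.
\end{enumerate}
\end{theorem}

For each odd prime $p$, infinitely many $d$ satisfy~\eqref{equation:d}. The least is $p^3-1$ if $p\ge5$, and is $130$ if $p=3$. All three assertions come from the failure of the following condition.

\begin{definition}
A Noetherian ring $R$ of characteristic $p$ \emph{satisfies $(*)$} if, for each finitely generated module $N$ over the polynomial ring $R[\tau]$, only finitely many monic irreducible polynomials in $\FF_p[\tau]$ are zerodivisors on $\bigoplus_{e\ge0}F^{e*}N$.
\end{definition}

The next lemma collects standard arguments.

\begin{lemma}
\label{lemma:star}
Let $R$ and $S$ be Noetherian rings of characteristic $p$.
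\begin{enumerate}[\ \rm(1)]
\item If $S$ is regular, then $S$ satisfies $(*)$.
\item If $R\to S$ is pure and $S$ satisfies $(*)$, then so does $R$.
\item If $R$ satisfies $(*)$, then so do its localizations, and so does $R\otimes_{\FF_p}\FF'$ for each finite extension $\FF'$ of $\FF_p$.
\item Suppose there is a finitely generated $R$-module $N_0$ such that each $F^e_*R$ is a direct summand of a direct sum of copies of $N_0$. Then $R$ satisfies $(*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A proper ideal contains at most one monic irreducible polynomial from $\FF_p[\tau]$. Thus only finitely many of these are zerodivisors on any one finitely generated module.

(1) Over the regular ring $S[\tau]$, the modules $N$ and $F^{e*}N$ have the same associated primes, by the flatness of Frobenius; see \cite[Th\'eor\`eme~I.1.7]{Peskine-Szpiro}.

(2) By purity, $F^{e*}N$ embeds in $F^{e*}N\otimes_RS=F^{e*}(N\otimes_RS)$.

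(3) The functor $F^{e*}$ commutes with localization, and with restriction of scalars along a finite \'etale map.

(4) The $R[\tau]$-module $F^e_*F^{e*}N=N\otimes_{R[\tau]}F^e_*(R[\tau])$ is a direct summand of a direct sum of copies of $N\otimes_RN_0$. If $g$ is a zerodivisor on $F^{e*}N$, then it is one on $F^e_*F^{e*}N$, and hence on~$N\otimes_RN_0$.
\end{proof}

The last two sections are devoted to proving:

\begin{proposition}
\label{proposition:key}
Let $\KK$ be the algebraic closure of $\FF_p$, where $p$ is odd, and let $d$ satisfy~\eqref{equation:d}. Let $R$ be the $3\times(d-1)$ Hankel determinantal ring over $\KK$. Then there is a matrix $\Theta$ over $R[\tau]$ such that, for infinitely many $\lambda\in\KK$, the element $\tau-\lambda$ is a zerodivisor on $\coker\Theta^{[q]}$ for some $q$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The matrix in Proposition~\ref{proposition:key} is defined over a finite field. Hence the $3\times(d-1)$ Hankel determinantal ring over that field does not satisfy $(*)$. By parts (2) and (3) of Lemma~\ref{lemma:star}, the same is true over $\FF_p$, and then over $\FF$. Lemma~\ref{lemma:localize} shows that the $(t-1)\times(n-1)$ ring is a pure subring of a localization of the $t\times n$ ring, so by induction on $t$ the ring $R$ does not satisfy $(*)$. Lemma~\ref{lemma:star} now gives (1), as well as the first assertion in (2).

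When $\FF$ is perfect, the ring of differential operators is $\bigcup_q\End_{R^q}(R)$, see \cite{SV}. By \cite[Theorem~4.1]{CMSV}, there is an $R^p$-linear projection $\pi$ of $R$ onto $R^p$. If the ring of differential operators were simple, we would have $1=\sum a_i\pi b_i$ with $a_i,b_i\in\End_{R^q}(R)$ for some $q=p^e\ge p$. This makes $F^e_*R$ a direct summand of a direct sum of copies of $F^{e-1}_*R$. Applying $F_*$ repeatedly, the hypothesis of Lemma~\ref{lemma:star}~(4) holds with $N_0=\bigoplus_{i<e}F^i_*R$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An interpolation problem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the rest of the paper, $p$, $\KK$, and $d$ are as in Proposition~\ref{proposition:key}. For $l\ge0$, set
\[
J_l\colonequals\{j\in\ZZ \mid |j|<p^l/2\}
\quad\text{ and }\quad
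b_l\colonequals(p^l-1)/(p-1).
\]
Let $\calP_l$ be the space of functions $f\colon J_l\to\KK$ such that the Laurent polynomial $\sum_jf(j)z^j$ is divisible by $(z-1)^{p^l-b_l}$. It has dimension $b_l$; in particular $\calP_0=0$. For $l\ge1$, each element of $J_l$ is uniquely of the form $j+sp^{l-1}$ with $j\in J_{l-1}$ and $s\in J_1$.

\begin{lemma}
\label{lemma:digit}
For $l\ge1$, the space $\calP_l$ consists of the functions
\[
f(j+sp^{l-1})\ =\ f_0(j)+sf_1(j),
\]
where $f_0\colon J_{l-1}\to\KK$ is arbitrary and $f_1\in\calP_{l-1}$.
\end{lemma}

\begin{proof}
Set $Z\colonequals z^{p^{l-1}}$. The sum $\sum_{s\in J_1}Z^s$ is a power of $Z$ times $(Z-1)^{p-1}$. Differentiating, $\sum_{s\in J_1}sZ^s$ is divisible by $(Z-1)^{p-2}$. Since $Z-1=(z-1)^{p^{l-1}}$ and $b_l=p^{l-1}+b_{l-1}$, the displayed functions belong to $\calP_l$. They form a space of dimension $b_l$.
\end{proof}

Given subspaces $\Lambda(i)\subseteq\KK^2$ for $i\in\ZZ/d$, with $\Lambda(-i)=\Lambda(i)$, we set
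\[
\Sigma_l(\Lambda)\colonequals\big\{f\in\calP_l\otimes\KK^2 \mid f(j)\in\Lambda(p^{-l}j)\ \text{ for all }\ j\in J_l\big\}.
\]
Here $p^{-l}$ is the inverse of $p^l$ in $\ZZ/d$. The space $\Sigma_l(\Lambda)$ is the direct sum of its subspaces $\Sigma^+_l(\Lambda)$ and $\Sigma^-_l(\Lambda)$ of even and odd functions.

We now specify $\Lambda$. Write $d=m(p^3-1)$, and consider the odd integers
\[
L\colonequals m(p^2+p+1),\qquad
\ell_0\colonequals m(p^2-p+1),\qquad
\ell_1\colonequals m(p^2-p-1),\qquad
\ell_2\colonequals m(p^2+p-1).
\]
They satisfy $0<\ell_k<L\le d/2$, and
\begin{equation}
\label{equation:cycle}
pL=d+L,\qquad p\ell_0=d-\ell_1,\qquad p\ell_1=d-\ell_2,\qquad p\ell_2=d+\ell_0.
\end{equation}
The index $k$ is read modulo $3$. For an odd integer $\ell$, let $I(\ell)$ be the image in $\ZZ/d$ of the integers $x$ with $|x|<\ell/2$. The sets $I(L)$ and $d/2+I(L)$ are disjoint. For lines $\alpha,\beta,\alpha',\beta'$ in~$\KK^2$, define $\Lambda=\Lambda_k(\alpha,\beta,\alpha',\beta')$ by
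\[
\Lambda(i)\colonequals\begin{cases}
\alpha & \text{ if }\ i\in I(\ell_k),\\
\beta & \text{ if }\ i\in I(L)\smallsetminus I(\ell_k),\\
\alpha' & \text{ if }\ i-d/2\in I(\ell_k),\\
\beta' & \text{ if }\ i-d/2\in I(L)\smallsetminus I(\ell_k),\\
\KK^2 & \text{ otherwise}.
\end{cases}
\]
We identify lines with points of $\PP^1$, so that $r\in\KK$ is the line spanned by $(1,r)$, and $\infty$ is the line spanned by $(0,1)$. Set $\Lambda^r\colonequals\Lambda_0(\infty,r,0,1)$.

\begin{proposition}
\label{proposition:jump}
\ \begin{enumerate}[\ \rm(1)]
\item For each $e$, one has $\Sigma_e(\Lambda^r)=0$ for all but finitely many $r\in\KK$.
\item There are infinitely many $r\in\KK$ such that $\Sigma^-_e(\Lambda^r)\neq0$ for all large $e$.
\end{enumerate}
\end{proposition}

The proof uses harmonic conjugates. Let $X,Y,Z$ be lines in $\KK^2$ that are not all equal, and consider pairs of vectors $(v,w)$ with
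\begin{equation}
\label{equation:harmonic}
v+w\in X,\qquad v-w\in Y,\qquad v\in Z.
\end{equation}
These pairs correspond to the kernel of the nonzero map $X\oplus Y\to\KK^2/Z$, so they form a space of dimension one. As $X\cap Y\cap Z=0$, the vector $v$ is determined by $w$. Hence the vectors $w$ form a line, which we denote by $[X,Y;Z]$. It is symmetric in $X$ and $Y$, and one checks that
\[
[X,X;Z]=X,\qquad [\infty,r;0]=2r,\qquad [0,1;\infty]=1/2.
\]

\begin{lemma}
\label{lemma:step}
Let $\Lambda=\Lambda_k(\alpha,\beta,\alpha',\beta')$, and let $l\ge1$.
\begin{enumerate}[\ \rm(1)]
\item Assume that $\alpha\neq\alpha'$. If $k$ is $0$ or $1$, assume also that $\beta\neq\alpha'$ and $\beta'\neq\alpha$. Set
\[
\Lambda'\colonequals\begin{cases}
\Lambda_{k+1}\big(\beta',\ [\alpha',\beta';\alpha],\ \beta,\ [\alpha,\beta;\alpha']\big) & \text{ if }\ k=0,1,\\
\Lambda_{0}\big(\alpha',\ [\alpha',\beta';\alpha],\ \alpha,\ [\alpha,\beta;\alpha']\big) & \text{ if }\ k=2.
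\end{cases}
\]
Then $f\mapsto f_1$ gives isomorphisms $\Sigma^{\pm}_l(\Lambda)\cong\Sigma^{\mp}_{l-1}(\Lambda')$.
\item If $k=1$, $\beta=\alpha'$, and $p^{l-1}\ge d$, then both $\Sigma^+_l(\Lambda)$ and $\Sigma^-_l(\Lambda)$ are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f$ as in Lemma~\ref{lemma:digit}. Fix $j\in J_{l-1}$, and set $i\colonequals p^{1-l}j\in\ZZ/d$. The conditions involving $f_0(j)$ and $f_1(j)$ are
\[
f_0(j)+sf_1(j)\ \in\ \Lambda(z)
\quad\text{ whenever }\ s\in J_1\ \text{ and }\ pz-s\equiv i\bmod d.
\]
The map $(z,s)\mapsto y\colonequals pz-s$ is a bijection from the pairs of integers with $|z|<L/2$ and $s\in J_1$ to the integers $y$ with $|y|<pL/2=(d+L)/2$. Under this map $s\equiv-y\bmod p$, and $|z|<\ell_k/2$ if and only if $|y|<p\ell_k/2$. Also, $pd/2\equiv d/2\bmod d$. Hence the nontrivial conditions are the following, one for each integer $y$ with $|y|<(d+L)/2$ that is congruent to $i$ or to $i-d/2$ modulo $d$:
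\begin{equation}
\label{equation:conditions}
f_0(j)-yf_1(j)\ \in\ \begin{cases}
\alpha & \text{ if }\ y\equiv i\ \text{ and }\ |y|<p\ell_k/2,\\
\beta & \text{ if }\ y\equiv i\ \text{ and }\ |y|>p\ell_k/2,\\
\alpha' & \text{ if }\ y\equiv i-d/2\ \text{ and }\ |y|<p\ell_k/2,\\
\beta' & \text{ if }\ y\equiv i-d/2\ \text{ and }\ |y|>p\ell_k/2.
\end{cases}
\end{equation}
Note that $p\ell_k>d-L\ge L$.

(1) Suppose first that $i$ lies in neither $I(L)$ nor $d/2+I(L)$. Then there is one $y$ in each of the two congruence classes, and both have $|y|<(d-L)/2$. The two lines in~\eqref{equation:conditions} are therefore $\alpha$ and $\alpha'$. As these are distinct, $f_1(j)$ is arbitrary and determines $f_0(j)$.

Suppose next that $i\equiv d/2+x$ with $|x|<L/2$. The values of $y$ are $x$ and $x\pm d/2$, and the line for $y=x$ is $\alpha'$. The other two values have $|y|=d/2\pm|x|$, so by~\eqref{equation:cycle} their lines are
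\[
\begin{cases}
\alpha\ \text{ and }\ \beta & \text{ if }\ |x|>\ell_{k+1}/2,\\
\beta\ \text{ and }\ \beta & \text{ if }\ |x|<\ell_{k+1}/2\ \text{ and }\ k=0,1,\\
\alpha\ \text{ and }\ \alpha & \text{ if }\ |x|<\ell_{k+1}/2\ \text{ and }\ k=2.
\end{cases}
\]
The conditions thus have the form~\eqref{equation:harmonic}, with $v=f_0(j)-xf_1(j)$ and $w=(d/2)f_1(j)$, and the three lines are not all equal. Since $p\nmid d$, they are solvable for $f_0(j)$ precisely when $f_1(j)\in\Lambda'(i)$, and then the solution is unique.

The case $i\in I(L)$ is the same, with $(\alpha,\beta)$ and $(\alpha',\beta')$ interchanged. Hence $f\mapsto f_1$ is an isomorphism $\Sigma_l(\Lambda)\to\Sigma_{l-1}(\Lambda')$. It reverses parity, since replacing $f(j)$ by $f(-j)$ replaces $f_1(j)$ by $-f_1(-j)$.

(2) As $p^{l-1}\ge d$, we may choose $j$ with $i=d/2$; then $j\neq0$. For both $j$ and $-j$, all three lines in~\eqref{equation:conditions} equal $\beta$. Take $f_1=0$, and let $f_0$ be a nonzero even or odd function supported on $\{j,-j\}$ with values in $\beta$.
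\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:jump}]
A change of basis of $\KK^2$ does not affect the dimension of $\Sigma^\pm_l$. Start with $\Lambda_k(\infty,r,0,1)$, where $r\neq0$, and apply Lemma~\ref{lemma:step}~(1). For $k=0,1$ the new quadruple is $(1,1/2,r,2r)$. If $r\neq1,1/2$, this is projectively equivalent to $(\infty,\theta(r),0,1)$, where
\[
\theta(r)\ \colonequals\ (2r-1)^2/r.
\]
For $k=2$ the new quadruple is $(0,1/2,\infty,2r)$, which is equivalent to $(\infty,4r,0,1)$.

(1) The functions $\theta(r)$ and $4r$ are nonconstant. So for all but finitely many $r$ we may take $e$ steps, and identify $\Sigma_e(\Lambda^r)$ with a subspace of $\calP_0\otimes\KK^2=0$.

(2) Set $r_0\colonequals1/2$. Given $r_i\neq0,1$, choose $r'$ and $r_{i+1}$, both different from $1$, such that
\[
\theta(r')=r_i/4\quad\text{ and }\quad\theta(r_{i+1})=r'.
\]
This is possible: the equation $\theta(r)=y$ has the root $1$ only when $y=1$, in which case its other root is $1/4$; and if $p=3$, then $r_i/4=r_i\neq1$. Neither $r'$ nor $r_{i+1}$ equals $0$ or $1/2$. The rational function $4\theta(\theta(r))$ maps $r_{i+1}$ to $r_i$, maps $r_0$ to $\infty$, and fixes $\infty$. Hence the elements $r_i$ are distinct.

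Starting from $\Lambda^{r_i}$, after $3i$ steps we arrive at $\Lambda^{r_0}$, up to a change of basis. One more step gives $\Lambda_1(1,1/2,1/2,1)$. Lemma~\ref{lemma:step}~(2) now shows that $\Sigma^-_e(\Lambda^{r_i})\neq0$ as soon as $p^{e-3i-2}\ge d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Frobenius powers and the Steinberg representation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $R$ be the $3\times(d-1)$ Hankel determinantal ring over $\KK$. Set $u=(u_1,u_2)$ and $v=(v_1,v_2)$, and let
\[
A\colonequals\KK[u_1,u_2,v_1,v_2,\delta^{-1}],
\quad\text{ where }\ \delta\colonequals u_1v_2-u_2v_1.
\]
As in \cite[Section~2]{CMSV}, after rescaling $v$, we identify $R$ with the subalgebra generated by
\[
x_i\ =\ u_1^{d-i}u_2^i-v_1^{d-i}v_2^i\quad\text{ for }\ 0\le i\le d.
\]
The group $\GL_2$ acts on $A$ by simultaneous linear substitutions in $u$ and $v$, and it preserves~$R$. The diagonal torus gives a $\ZZ^2$-grading that refines the total degree.

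Fix $\omega\in\KK$ with $\omega^d=-1$. Let $\Gamma$ be the group of order $2d^2$ generated by the substitutions $(u,v)\mapsto(\zeta u,\zeta'v)$ with $\zeta^d=\zeta'^d=1$, together with
\[
\gamma\colon(u,v)\mapsto(\omega v,\omega u).
\]
It commutes with $\GL_2$, fixes each $x_i$, and acts freely on $\Spec A$. Let $B\subset A$ be spanned by the homogeneous elements whose total degree is divisible by $d$. Then $B$ is an \'etale Galois extension of $A^\Gamma$. Its Galois group is dihedral of order $2d$, generated by $\gamma$ and the maps $\rho_\zeta\colon(u,v)\mapsto(\zeta u,v)$. The trace map is
\[
\Tr f\ =\ (1+\gamma)\sum_{\zeta^d=1}\rho_\zeta f.
\]
The degree in $u$ gives a decomposition $B=\bigoplus_{i\in\ZZ/d}B_i$, with $\gamma B_i=B_{-i}$. We write $f_i$ for the component of $f$ in $B_i$.

Give $u_j+v_j$ weight $-1$, and $u_j-v_j$ weight $d-1$. Then $\delta$ is homogeneous of weight $d-2$. Let $\nu(f)$ be the least weight occurring in $f$, and set $\nu_\zeta(f)\colonequals\nu(\rho_\zeta f)$. These are $\GL_2$-invariant valuations. The weights occurring in $B$ are multiples of $d$, and
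\begin{equation}
\label{equation:sign}
\gamma\ \text{ acts on the elements of $B$ of weight $dj$ as multiplication by }\ (-1)^j.
\end{equation}
If $Q$ is a binary form, and $\ord_\zeta Q$ is the multiplicity of its factor $u_1-\zeta v_1$, then
\begin{equation}
\label{equation:order}
\nu_\zeta\big(\delta^aQ(u_1,v_1)\big)\ =\ a(d-2)-\deg Q+d\ord_\zeta Q.
\end{equation}
In particular, given integers $n_\zeta\ge-1$, there is $f\in B$ with $\nu_\zeta(f)=dn_\zeta$ for each $\zeta$: take $a$ large, and take $Q$ of degree $d(a+1)-2a$ with $\ord_\zeta Q=n_\zeta+1$.

\begin{lemma}
\label{lemma:valuation}
One has $R=\{f\in A^\Gamma\mid\nu(f)\ge0\}$.
\end{lemma}

\begin{proof}
The morphism $\Spec A\to\Spec R$ sends $(u,v)$ to the functional $g\mapsto g(u)-g(v)$ on $P_d$. Its image is a $\GL_2$-orbit. The annihilator of this functional contains a unique quadratic form up to scalar, and that form determines the lines spanned by $u$ and $v$. It follows that the fibers are the $\Gamma$-orbits. At $u=(1,0)$, $v=(0,1)$, the differentials of $x_0,x_1,x_{d-1},x_d$ are independent, because $p\nmid d$. Hence $\Spec A^\Gamma$ is an open subset of $\Spec R$.

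Every point of $\Spec R$ is annihilated by a nonzero quadratic form. Those outside the open orbit are therefore annihilated by the square of a linear form. By Euler's formula, they are the functionals that take $g$ to a directional derivative of $g$ at a point of $\KK^2$. They form an irreducible divisor, with prime ideal $\frakq$ say. Since $R$ is normal, $R=A^\Gamma\cap R_\frakq$.

Now $\nu(x_i)\ge0$, and the component of $x_i$ of weight zero is the derivative of the corresponding monomial at the point $(u+v)/2$ in the direction $u-v$. Thus $\nu$ is centered at $\frakq$, and so its valuation ring in the fraction field of $R$ is the discrete valuation ring $R_\frakq$.
\end{proof}

Consider the $\GL_2$-stable $R$-modules
\begin{align*}
M'&\colonequals\{f\in B\mid\nu_\zeta(f)\ge0\ \text{ for all }\ \zeta\},\\
M&\colonequals\{f\in B\mid\nu_1(f)\ge-d,\ \text{ and }\ \nu_\zeta(f)\ge0\ \text{ for all }\ \zeta\neq1\}.
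\end{align*}
By Lemma~\ref{lemma:valuation}, the elements of $M'$ are integral over $R$. Moreover, $\delta^d\in R$ and $\delta^dM\subseteq M'\subseteq M$. So both modules are finitely generated, and both become equal to $B$ upon inverting $\delta^d$, while $R$ becomes $A^\Gamma$. Since $B$ is \'etale over $A^\Gamma$, its trace form is perfect, and the map $b\mapsto b^q$ induces an isomorphism $F^{e*}B\cong B$ over $A^\Gamma$. Each $A^\Gamma$-linear map $B\to F^e_*A^\Gamma$ therefore has the form $b\mapsto\Tr(fb^q)$ for a unique $f\in B$. Hence
\[
\Hom_R(M,F^e_*R)\ =\ E_q\ \colonequals\ \{f\in B\mid\Tr(fb^q)\in R\ \text{ for all }\ b\in M\},
\]
and likewise $\Hom_R(M',F^e_*R)$ is identified with a subset of $B$.

\begin{lemma}
\label{lemma:bounds}
Let $f\in B$.
\begin{enumerate}[\ \rm(1)]
\item If $\nu_1(f)\ge qd$, and $\nu_\zeta(f)\ge0$ for all $\zeta$, then $f\in E_q$.
\item If $f\in E_q$ and $\gamma f=-f$, then $\nu_1(f)\ge qd$, and $\nu_\zeta(f)\ge-qd$ for all $\zeta$.
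\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $b\in M$ one has $fb^q\in M'$, so $\Tr(fb^q)\in R$ by Lemma~\ref{lemma:valuation}.

(2) Suppose $g\in B$ is such that the minimum of the $\nu_\zeta(g)$ is attained for a single $\zeta$, and is divisible by $2d$. Then~\eqref{equation:sign} shows that $\nu(\Tr g)$ equals this minimum.

We may assume that $f\neq0$. Choose $\zeta$ with $\nu_\zeta(f)$ least. Since $q$ is odd, there is $b\in M$ with $\nu_\zeta(b)\in\{0,d\}$, with $\nu_\zeta(fb^q)$ divisible by $2d$, and with $\nu_{\zeta'}(b)=2d$ for $\zeta'\neq\zeta$. Then
\[
0\ \le\ \nu(\Tr(fb^q))\ =\ \nu_\zeta(fb^q)\ \le\ \nu_\zeta(f)+qd.
\]
Next, choose $b\in M$ with $\nu_1(b)=-d$, and $\nu_\zeta(b)=d$ for $\zeta\neq1$. By what was just proved, $\nu_\zeta(fb^q)\ge0$ for $\zeta\neq1$. By~\eqref{equation:sign}, the integer $\nu_1(f)$ is an odd multiple of $d$, so $\nu_1(fb^q)$ is divisible by $2d$. It cannot be negative, as it would then equal $\nu(\Tr(fb^q))$. Hence $\nu_1(f)\ge qd$.
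\end{proof}

We now construct the matrix $\Theta$. Choose $\xi_i,\eta_i\in\FF_p[\tau]$ for $i\in\ZZ/d$, with $\xi_{-i}=\xi_i$ and $\eta_{-i}=\eta_i$, such that $\Lambda^r(i)$ is the kernel of the linear form $(\xi_i(r),\eta_i(r))$ for each $r\in\KK$. Explicitly, take $(1,0)$, $(-\tau,1)$, $(0,1)$, $(-1,1)$, and $(0,0)$ in the five cases of the definition. The module $M'$ is stable under $\Gamma$, and hence under the projections $b\mapsto b_i$. Let $N$ be the quotient of $M[\tau]\oplus M[\tau]$ by the $R[\tau]$-submodule generated by the elements
\[
(b+\gamma b,\ 0),\qquad(0,\ b+\gamma b),\qquad\Big(\sum_i\xi_ib_i,\ \sum_i\eta_ib_i\Big),
\quad\text{ for }\ b\in M'.
\]
This is a finitely generated $\ZZ^2$-graded module, with $\tau$ of degree zero. Let $\Theta$ be the transpose of a homogeneous presentation matrix of $N$.

From now on, we consider only powers $q=p^e>1$ such that
\begin{equation}
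\label{equation:q}
q\ \equiv\ 1\mod 2d(d-2).
\end{equation}
By~\eqref{equation:d}, this holds whenever $e$ is sufficiently divisible. For $\lambda\in\KK$, the kernel of the matrix $\Theta^{[q]}$ specialized at $\tau=\lambda$ is $\Hom_R(N/(\tau-\lambda)N,F^e_*R)$. Since
\[
\Tr\big(f(\gamma b)^q\big)=\Tr\big((\gamma f)b^q\big)
\quad\text{ and }\quad
\Tr\big(fb_i^q\big)=\Tr\big(f_{-i}b^q\big),
\]
this kernel is identified, compatibly with the $\ZZ^2$-gradings, with the $\GL_2$-module
\[
K_q(r)\ \colonequals\ \big\{f\in E_q\otimes\KK^2\mid\gamma f=-f,\ \text{ and }\ f_i\in B_i\otimes\Lambda^r(i)\ \text{ for all }\ i\big\},
\quad\text{ where }\ r=\lambda^q.
\]
Set
\[
c\ \colonequals\ \frac{db_e+q-1}{d-2}\ =\ \frac{(q-1)(L+1)}{d-2},
\]
which is an integer divisible by $2d$. Let $\calK_q(r)$ be the component of $K_q(r)$ of total degree $q-1+2c$. It is a finite dimensional representation of $\SL_2$.

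Write $L(\mu)$ and $\Delta(\mu)$ for the simple module and the Weyl module of $\SL_2$ with highest weight $\mu$, and let $\St\colonequals L(q-1)$ be the Steinberg representation. We recall from \cite[II.3.19, II.10.5]{Jantzen} that the functor $W\mapsto\St\otimes W^{(e)}$, where $W^{(e)}$ is the Frobenius twist, is fully faithful, and takes $L(\mu)$ and $\Delta(\mu)$ to $L(q\mu+q-1)$ and $\Delta(q\mu+q-1)$. Every finite dimensional representation has the form $\St\otimes W^{(e)}\oplus W'$, where $W'$ has no composition factor $L(q\mu+q-1)$.

\begin{lemma}
\label{lemma:steinberg}
The multiplicity of $\St$ as a composition factor of $\calK_q(r)$ is $\dim\Sigma^-_e(\Lambda^r)$.
\end{lemma}

\begin{proof}
Write $\calK_q(r)=\St\otimes W^{(e)}\oplus W'$ as above. Then $\Hom_{\SL_2}(\Delta(\mu),W)$ is the space of highest weight vectors of weight $q\mu+q-1$ in $\calK_q(r)$. The highest weight vectors in $A$ are the homogeneous elements of $\KK[u_1,v_1,\delta^{\pm1}]$. So this space is zero unless $\mu$ is even, and then its elements are pairs of elements of the form
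\[
f\ =\ \delta^{c-q\mu/2}Q(u_1,v_1),\quad\text{ where }\ \deg Q=q\mu+q-1.
\]
By~\eqref{equation:order} and the choice of $c$, one has
\begin{equation}
\label{equation:highest}
\nu_\zeta(f)\ =\ d\,(b_e-q\mu/2+\ord_\zeta Q).
\end{equation}

Suppose $\mu\ge4$ and $Q\neq0$. Since $b_e<q/2$, Lemma~\ref{lemma:bounds}~(2) gives $\ord_\zeta Q>q(\mu-3)/2$ for each of the $d$ values of $\zeta$. Comparing with $\deg Q$ yields $d(\mu-3)<2(\mu+1)$, which is false since $d\ge26$. Hence the only possible composition factors of $W$ are $L(0)$ and $L(2)$. As $p$ is odd, these are Weyl modules, so $W$ is semisimple. The multiplicity in question is therefore the dimension of the space of highest weight vectors with $\mu=0$.

For $\mu=0$, write
\[
Q\ =\ \sum_{j\in J_e}g(j)\,u_1^{(q-1)/2+j}\,v_1^{(q-1)/2-j}.
\]
Both $c$ and $q-1$ are divisible by $2d$. So the term of $\delta^cQ$ with index $j$ lies in $B_j$, and $\gamma$ interchanges the monomials with indices $j$ and $-j$. Thus $\gamma f=-f$ if and only if $g$ is odd. In that case, \eqref{equation:highest} and Lemma~\ref{lemma:bounds} show that $f\in E_q$ if and only if $\ord_1Q\ge q-b_e$, that is, if and only if $g\in\calP_e$. Finally, $p^{-e}j=j$ in $\ZZ/d$. Hence the highest weight vectors with $\mu=0$ correspond exactly to the elements of $\Sigma^-_e(\Lambda^r)$.
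\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:key}]
Let $\lambda$ be one of the infinitely many elements provided by Proposition~\ref{proposition:jump}~(2). Choose $q=p^e$ satisfying~\eqref{equation:q}, with $\lambda^q=\lambda$, and so large that $\Sigma^-_e(\Lambda^\lambda)\neq0$. We claim that $\tau-\lambda$ is a zerodivisor on $\coker\Theta^{[q]}$.

Suppose not. In each bidegree, $\Theta^{[q]}$ is a map of free $\KK[\tau]$-modules of finite rank, and its cokernel has no $(\tau-\lambda)$-torsion. So the kernel of its specialization at $\lambda$ has the same dimension as the kernel of a general specialization. Only finitely many bidegrees contribute to total degree $q-1+2c$. Hence $\calK_q(\lambda)$ has the same character as $\calK_q(r)$ for general $r\in\KK$, and so it has the same composition factors. Lemma~\ref{lemma:steinberg} gives
\[
\dim\Sigma^-_e(\Lambda^\lambda)\ =\ \dim\Sigma^-_e(\Lambda^r)
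\]
for general $r$. The left side is nonzero, while the right side is zero by Proposition~\ref{proposition:jump}~(1). This is a contradiction.
\end{proof}

The congruence in~\eqref{equation:d} is what makes the cycle~\eqref{equation:cycle} close up, and we have no reason to think that it is necessary. When $t=2$, the ring $R$ is a Veronese subring of a polynomial ring, and hence a pure subring. This leaves:

\begin{question}
Over a field of positive characteristic, is there any Hankel determinantal ring with $t\ge3$ that is a pure subring of a regular ring?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
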